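\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb Z_{\geq 0}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\title{Values and moduli of general space branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H20, 14H15, 32S05, 14B07, 41A05}
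\keywords{Space branch, semigroup, differential values, moduli, divisorial valuation, Birkhoff interpolation}

\begin{document}

\begin{abstract}
We determine the semigroup and the semimodule of differential values of a general branch in $(\CC^n,\mathbf 0)$ whose coordinates have any prescribed orders. One combinatorial rule gives both sets. For the semigroup, the rule holds for the general arc of any divisorial valuation centered at a point of a variety. We also obtain the number of moduli with an error smaller than the multiplicity. We obtain it exactly for the general branch of multiplicity $N$ in $\CC^3$, and in any $\CC^n$ when $N$ is large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C$ be a branch in $(\CC^n,\mathbf 0)$, with $n\geq 2$, and let $\gamma(t)=(x_1(t),\ldots,x_n(t))$ be a primitive parametrization. We regard the local ring $\OO_C$ as a subring of $\CC\{t\}$. The two basic discrete analytic invariants of $C$ are its \emph{semigroup} and its \emph{semimodule of differential values},
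$$
\Gamma=\{\ord_t h\ :\ 0\neq h\in\OO_C\},\qquad
\Lambda=\{\ord_t(\gamma^*\omega)+1\ :\ \omega\in\Omega^1_{\CC^n,\mathbf 0},\ \gamma^*\omega\neq0\}.
$$
The generic part of Zariski's moduli problem asks for the invariants of the general member of a class of branches, and for the number of parameters on which its analytic type depends. The purpose of this paper is to treat these questions in every embedding dimension.

Fix a vector $w=(w_1,\ldots,w_n)$ of positive integers with $w_1=\min_i w_i$, and put
$$
\cA_w=\{\gamma\in\CC\{t\}^n\ :\ \ord_t x_i=w_i \text{ for } 1\leq i\leq n\}.
$$
A property holds for the \emph{general} element of $\cA_w$ if it holds whenever some finite jet of $\gamma$ lies in a certain nonempty Zariski open set. If $\beta_0<\beta_1$ are coprime, the vector $(\beta_0,\beta_1)$ gives the plane cusps with this Puiseux pair, and $(\beta_0,\beta_1,\ldots,\beta_1)$ gives the space branches whose general plane projection is such a cusp. The vector $(N,\ldots,N)$ gives the general branch of multiplicity $N$.

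Our answers are expressed by means of the following operation. For a function $\rho:\NN\to\NN$, write $\rho[m,j]=\rho(m)+\cdots+\rho(j)$. The \emph{packing} of $\rho$ is the set
$$
\Pi(\rho)=\{j\in\NN\ :\ \rho[m,j]\geq j-m+1\text{ for some }0\leq m\leq j\}.
$$
In other words, we put $\rho(k)$ tokens at each place $k$. Going from left to right, we leave one token at each occupied place and push the remaining ones to the next place. Then $\Pi(\rho)$ is the set of places that end up occupied. We apply this to the numbers of monomials and of monomial $1$-forms of each weight,
$$
p_w(k)=\#\{u\in\NN^n\ :\ w\cdot u=k\},\qquad q_w(k)=\sum_{i=1}^n p_w(k-w_i).
$$

\begin{theorem}\label{th:values}
For any $n\geq2$ and any $w$, the general element of $\cA_w$ is a primitive parametrization of a branch with
$$
\Gamma=\Pi(p_w),\qquad \Lambda=\Pi(q_w).
$$
Its delta invariant is $\delta=\max_{m\geq0}\,(m-p_w[0,m-1])$.
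\end{theorem}

The statement about $\Gamma$ needs neither coordinates nor a smooth ambient space. Let $X$ be an irreducible complex algebraic variety of dimension at least two. Take a birational morphism $\pi:Y\to X$ with $Y$ smooth, and a smooth prime divisor $E\subset Y$ contracted to a point $o$. For $N\geq1$, consider the valuation $\nu=N\ord_E$ and the coefficients of its Poincar\'e series,
$$
p_\nu(k)=\dim_\CC\{f\in\OO_{X,o}:\nu(f)\geq k\}/\{f\in\OO_{X,o}:\nu(f)>k\}.
$$

\begin{theorem}\label{th:divisorial}
If $\tilde\gamma$ is a general arc of $Y$ with contact order $N$ with $E$, then the set of finite orders $\ord_t(f\circ\pi\circ\tilde\gamma)$, for $f\in\OO_{X,o}$, is $\Pi(p_\nu)$.
\end{theorem}

We turn to the moduli. Let $M(w)$ be the number of parameters of the analytic type of the general element of $\cA_w$; the precise definition is in Subsection~\ref{sub:tangent}. With $\Gamma=\Pi(p_w)$, define
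$$
g_w(K)=\sum_{i=1}^n\#\{j\notin\Gamma\ :\ w_i\leq j<w_i+K\},\qquad
d(w)=\max_{K\geq0}\,(g_w(K)-K).
$$

\begin{theorem}\label{th:bounds}
For any $n\geq 2$ and any $w$, we have $d(w)\leq M(w)\leq d(w)+w_1-1$.
\end{theorem}

We do not know whether $M(w)=d(w)$ always holds. We prove this equality in the following cases.

\begin{theorem}\label{th:exact}
Let $v$ be a vector of positive integers such that $p_v$ is eventually nondecreasing. This holds if $v_1=1$, or if every $n-1$ of the entries have greatest common divisor one. For all large enough $N$,
$$
M(Nv)=d(Nv)=\sum_{k\geq0}\max\Big\{0,\ (n-1)N-\sum_{i=1}^np_v(k+v_i)\Big\}.
$$
For $v=(1,1,1)$ the formula holds for every $N\geq1$. Thus the general branch of multiplicity $N$ in $(\CC^3,\mathbf 0)$ has exactly
$$
\sum_{e\geq1}\max\Big\{0,\ 2N-3\binom{e+2}{2}\Big\}
$$
moduli.
\end{theorem}

As an application of Theorem~\ref{th:values}, we show that the general branch of multiplicity $N\geq61$ in $(\CC^4,\mathbf 0)$ is not smoothable.

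\medskip
For plane branches these problems have a long history. O.~Zariski \cite{Zar} computed the generic number of moduli for the Puiseux pair $(N,N+1)$. His result is the formula of Theorem~\ref{th:exact} with $v=(1,1)$. C.~Delorme \cite{Del} described the generic semimodule and the number of moduli for all plane cusps (see also \cite{Per}). A.~Hefez and M.~E.~Hernandes \cite{HH} classified plane branches by means of $\Lambda$. Y.~Genzmer \cite{Gen1,Gen2} obtained the generic number of moduli for any number of Puiseux pairs from the Saito module of the curve. F.~Cano, N.~Corral and D.~Senovilla-Sanz \cite{CCS} computed a Saito basis of any plane cusp by comparing the differential value of a $1$-form with its divisorial order. That comparison is the starting point of the present work.

Much less is known for $n\geq3$. Simple and unimodal parametrized space curves are classified in \cite{GH,GMP}, and criteria for eliminating terms from a parametrization are given in \cite{HRR}. The problem of finding the general semigroup for given orders arose in the work of E.~Cotterill, V.~L.~Lima and R.~V.~Martins on Severi varieties \cite{CLM}. They solved it for three consecutive even orders, and left open the value of $\delta$ for four or more such orders. Further families of triples are studied in \cite{CKV}. A counting rule of the same kind as ours was found by A.~Ara\'ujo and O.~Neto \cite{AN} for the Legendrian lift of a general plane cusp.

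We prove Theorems~\ref{th:values} and~\ref{th:divisorial} by degenerating to Birkhoff interpolation problems with real nodes, where the definition of $\Pi(\rho)$ becomes P\'olya's condition. We use two classical ideas from that subject. Monotone nodes give regular problems, as in Abel--Goncharov interpolation, and so do conditions that come in consecutive pairs, as in the theorem of Atkinson and Sharma \cite{AS,LJR}. We include proofs of the versions that we need.

\medskip
Section~\ref{sec:packed} collects the combinatorial and linear tools. In Section~\ref{sec:values} we prove Theorems~\ref{th:divisorial} and~\ref{th:values}. In Section~\ref{sec:moduli} we study the vector fields tangent to a jet of the general branch, and we deduce Theorems~\ref{th:bounds} and~\ref{th:exact}. Section~\ref{sec:examples} contains the application to smoothability and some examples.

\section{Structure of Packed Families}\label{sec:packed}

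\subsection{Packings}
Let $\tau_j$ be the number of tokens that leave the place $j$. Thus $\tau_{-1}=0$ and $\tau_j=\max\{0,\tau_{j-1}+\rho(j)-1\}$. By induction,
$$
\tau_j=\max_{0\leq m\leq j+1}\big(\rho[m,j]-(j-m+1)\big).
$$
Hence $j\in\Pi(\rho)$ if and only if $\tau_{j-1}+\rho(j)\geq1$, so the two descriptions of $\Pi(\rho)$ agree. We also get
\begin{equation}\label{eq:count}
\#(\Pi(\rho)\cap[0,j])=\rho[0,j]-\tau_j=\min_{0\leq m\leq j+1}\big(\rho[0,m-1]+j-m+1\big).
\end{equation}

\begin{lemma}\label{lem:packing}
Assume that $j\notin\Pi(\rho)$ and take $m\leq j$.
\begin{enumerate}
\item The set $\Pi(\rho)\cap[m,j]$ has at least $\rho[m,j]$ elements.
\item If all the values of $\rho$ are even, this set contains $\rho[m,j]/2$ disjoint pairs of consecutive integers.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho'$ agree with $\rho$ on $[m,j]$ and vanish elsewhere. Then $\Pi(\rho')\subset\Pi(\rho)$. Hence no token of $\rho'$ reaches $j$, and $\Pi(\rho')\subset[m,j]$. Each maximal interval of $\Pi(\rho')$ is filled exactly by the tokens that start in it. Both statements follow.
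\end{proof}

\subsection{Packed families of series}
A \emph{graded family} $\cF$ is a finite family of series $g_\alpha\in\CC[[t]]$, each one with a \emph{level} $k_\alpha\in\NN$ such that $k_\alpha\leq\ord_tg_\alpha$. Its \emph{level function} is $\rho(k)=\#\{\alpha:k_\alpha=k\}$. For any finite family of series, we denote by $\ord\cF$ the set of orders of the nonzero elements of its linear span.

\begin{defn}
A graded family $\cF$ is \emph{packed} if $\ord\cF=\Pi(\rho)$.
\end{defn}

\begin{lemma}\label{lem:packed}
Consider graded families with a fixed level function $\rho$.
\begin{enumerate}
\item If $\Pi(\rho)\subset\ord\cF$, then $\cF$ is packed.
\item Being packed is a Zariski open condition on finitely many coefficients.
\item If $\cF$ is packed and $j\notin\ord\cF$, then the members of level at most $j$ are linearly independent modulo $t^{j+1}$.
\item Let $\cF_\eps$ be graded families, for $\eps\neq0$. Assume that their spans contain series converging coefficientwise, as $\eps\to0$, to the members of a family $\cG$ with $\Pi(\rho)\subset\ord\cG$. Then $\cF_\eps$ is packed for small $\eps$.
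\end{enumerate}
\end{lemma}
\begin{proof}
The family has $\#\Pi(\rho)$ members, which gives (1). Its rank modulo $t^{j+1}$ equals $\#(\ord\cF\cap[0,j])$. This rank is at most $\rho[0,m-1]+j-m+1$ for any $m\leq j+1$, because the members of level at least $m$ are divisible by $t^m$. By \eqref{eq:count}, the rank is at most $\#(\Pi(\rho)\cap[0,j])$. So $\cF$ is packed if and only if this bound is attained for every $j\leq\max\Pi(\rho)$. Now (2) and (4) follow from the semicontinuity of the rank, and (3) follows from Lemma~\ref{lem:packing}(1) with $m=0$.
\end{proof}

\subsection{Sign changes}\label{sub:signs}
Let $\cG$ be a family of series with real coefficients and take $j\notin\ord\cG$. Some linear form on $\mathbb R[[t]]/(t^{j+1})$ vanishes on $\cG$ and does not vanish at $t^j$. We can write it as $g\mapsto(P(d/dt)g)(0)$, where $P$ is a real polynomial of degree exactly $j$. We call $P$ a \emph{dual polynomial} of $\cG$ at $j$. The linear form acts by
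\begin{equation}\label{eq:dual}
t^ke^{\mu t}\longmapsto P^{(k)}(\mu).
\end{equation}

For $x\in\mathbb R$, let $S(m,x)$ be the number of sign changes, with zeros omitted, in the list
\begin{equation}\label{eq:list}
P^{(m)}(x),\ P^{(m+1)}(x),\ \ldots,\ P^{(j)}(x).
\end{equation}
Put $S(m,x)=0$ if $m>j$. We write $S(m,x^-)$ for the value at the points slightly smaller than $x$. The next lemma is a form of the Budan--Fourier theorem.

\begin{lemma}\label{lem:signs}
The function $S$ is nonincreasing in $m$ and in $x$. For $m\leq j$, we have:
\begin{enumerate}
\item If the list \eqref{eq:list} has $z$ zero entries, then $S(m,x)\leq j-m-z$.
\item If it starts with $r$ zeros, then $S(m,x^-)\geq S(m,x)+r$.
\item If it contains $r$ disjoint pairs of consecutive zeros, then $S(m,x^-)\geq S(m,x)+2r$.
\item If $aP^{(m)}(x)+P^{(m+1)}(x)=0$ with $a>0$, then $S(m,x^-)=S(m+1,x^-)+1$.
\end{enumerate}
\end{lemma}
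\begin{proof}
The last entry of the list is a nonzero constant. Statement (1) and the monotonicity in $m$ are clear.

If $P^{(i)}(x)=0$ with $i<j$, then $P^{(i)}$ and $P^{(i+1)}$ have opposite signs just to the left of $x$, and equal signs just to the right. Hence $S(m,\cdot)$ keeps its value to the right of $x$. Consider a maximal run of $h$ zeros in the list. If it is an initial run, it produces $h$ additional sign changes to the left of $x$. Otherwise it lies between two nonzero entries, and the number of additional changes is even and at least $h-1$. This proves (2), (3) and the monotonicity in $x$.

In (4) we must have $m<j$. The polynomials $P^{(m)}$ and $P^{(m+1)}$ have opposite signs just to the left of $x$, whether or not they vanish at $x$.
\end{proof}

\subsection{Linear maps with parameters}
We shall use the following standard fact several times.

\begin{lemma}\label{lem:derivative}
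Let $L_\theta$ be linear maps between two finite dimensional spaces, depending polynomially on a point $\theta$ of an affine space. Take $\theta$ general, a vector $\xi\in\ker L_\theta$ and a linear form $\lambda$ with $\lambda\circ L_\theta=0$. Then $\lambda(\dot L\xi)=0$ for every directional derivative $\dot L$ of $L$ at $\theta$.
\end{lemma}
\begin{proof}
The rank is constant near $\theta$, so $\xi$ extends to a holomorphic section of the kernel. Differentiate $L\xi=0$ and apply $\lambda$.
\end{proof}

\section{Values of a General Branch}\label{sec:values}

\subsection{The semigroup}
\begin{proof}[Proof of Theorem~\ref{th:divisorial}]
Fix an integer $J\geq0$ and put $r_k=p_\nu(Nk)$. For $Nk\leq J$, choose functions $f_{k,b}$, with $0\leq b<r_k$, whose classes form a basis of the graded piece of degree $Nk$. Their restrictions to an arc of contact order $N$ form a graded family. Its level function $\rho$ equals $p_\nu$ on $[0,J]$ and vanishes elsewhere. Let us find one arc for which this family is packed.

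After shrinking $Y$, we have $E=(s=0)$ and $f_{k,b}\circ\pi=s^kg_{k,b}$, with $g_{k,b}$ regular. For each $k$, the restrictions of the $g_{k,b}$ to $E$ are linearly independent. They remain independent on a suitable finite subset of $E$, and hence on an irreducible curve $Z\subset E$ through that subset. Let $z$ be a local parameter at a general point of $Z$. The Wronskians do not vanish at this point. So, after changing the bases, we have
$$
g_{k,b}|_Z=z^b+\text{higher order terms}.
$$
Extend the parametrization of $Z$ to a holomorphic map $(s,z)\mapsto y(s,z)\in Y$ under which the equation of $E$ pulls back to $s$. Take an integer $B$ larger than all these $r_k$, and consider the arcs
$$
\tilde\gamma_\eps(t)=y(\eps^Bt^Ne^t,\eps t).
$$
As $\eps\to0$, the restriction of $\eps^{-Bk-b}f_{k,b}$ to $\tilde\gamma_\eps$ converges to $t^{Nk+b}e^{kt}$. Let $\cG$ be the family of these limits.

Take $j\notin\ord\cG$ and a dual polynomial $P$. If $Nk\leq\min\{j,J\}$, then \eqref{eq:dual} shows that $k$ is a root of $P^{(Nk)}$ of multiplicity at least $r_k$. Lemma~\ref{lem:signs} gives
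$$
S(Nk,k^-)\geq S(N(k+1),(k+1)^-)+r_k.
$$
Given $m\leq j$, we add these inequalities over $m\leq Nk\leq\min\{j,J\}$ and obtain $\rho[m,j]\leq j-m$. Hence $j\notin\Pi(\rho)$. By Lemma~\ref{lem:packed}(4), the family of $\tilde\gamma_\eps$ is packed for small $\eps$.

The jets of arcs of contact order $N$ form an irreducible variety. So the family of the general arc is packed, and the semigroup of that arc agrees with $\Pi(p_\nu)$ on $[0,J]$.

It remains to choose $J$. Since $\dim E\geq1$, there are $f,g\in\OO_{X,o}$ with the same value $a>0$ such that $f/g$ is not constant on $E$. Then $p_\nu(ia)\geq i+1$ for all $i$. Hence $p_\nu[0,j]>j$ for large $j$, and $\Pi(p_\nu)\supset[\kappa,\infty)$ for some $\kappa\geq1$. A semigroup that contains $[\kappa,2\kappa]$ contains $[\kappa,\infty)$, so it is enough to take $J=2\kappa$.
\end{proof}

Write $w=Nv$ with $v$ primitive. In the toric chart $Y=\CC\times(\CC^*)^{n-1}$ of the ray spanned by $v$, the arcs of contact order $N$ with the toric divisor are exactly the lifts of the elements of $\cA_w$. Here $p_\nu=p_w$, and we get $\Gamma=\Pi(p_w)$. This set has finite complement, so the parametrization is primitive. The formula for $\delta$ in Theorem~\ref{th:values} follows from \eqref{eq:count} with $j$ large.

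\subsection{Exponential families}
The differential values need a finer argument, since the pull-back of a $1$-form involves both $\gamma$ and its derivative.

Fix $J$ and consider the nonzero exponents $u\in\NN^n$ with $w\cdot u\leq J$. We call $u$ \emph{pure} if it has a single nonzero entry, and \emph{mixed} otherwise. For $c\in\CC^n$, put
$$
g_u=t^{w\cdot u}e^{(c\cdot u)t}.
$$
We define a graded family $\cF(c)$ in which each $u$ contributes the following members, all of level $w\cdot u$:
\begin{itemize}
\item the series $(w_i+c_it)g_u$, if $u$ is pure and $u_i\neq0$;
\item the two series $g_u$ and $tg_u$, if $u$ is mixed.
\end{itemize}

\begin{lemma}\label{lem:even}
Let $\mu_\alpha$ be distinct real numbers. The graded family formed by the series $t^{k_\alpha}e^{\mu_\alpha t}$ and $t^{k_\alpha+1}e^{\mu_\alpha t}$, both of level $k_\alpha$, is packed.
\end{lemma}
\begin{proof}
Take a dual polynomial at an integer $j$ that is not an order, and take $m\leq j$. If $m\leq k_\alpha\leq j$, the list \eqref{eq:list} has two consecutive zeros at $x=\mu_\alpha$. So $S(m,\cdot)$ drops by at least two at $\mu_\alpha$. Therefore $\rho[m,j]\leq j-m$, and $j\notin\Pi(\rho)$.
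\end{proof}

\begin{prop}\label{prop:exponential}
The family $\cF(c)$ is packed for general $c$.
\end{prop}
\begin{proof}
We use induction on $n$. For $n=1$ the levels are distinct and equal to the orders.

Assume $n\geq2$, and write $u=(u',u_n)$. For $c'\in\CC^{n-1}$, let $\cF_0$ be the family $\cF(c')$ of the first $n-1$ variables. For $1\leq\iota\leq J/w_n$, let $\cF_\iota$ consist of the series
$$
t^{w\cdot u}e^{(c'\cdot u')t},\qquad t^{w\cdot u+1}e^{(c'\cdot u')t},
$$
of level $w\cdot u$, where $u$ is mixed and $u_n=\iota$. Let $\rho_\iota$ be the level function of $\cF_\iota$. By the induction hypothesis and Lemma~\ref{lem:even}, we can choose a real $c'$ such that all the $\cF_\iota$ are packed.

Take $c=(\eps c',1)$. Up to nonzero constants, the members of $\cF(c)$ are the series $e^{\iota t}g(\eps t)$, with $g\in\cF_\iota$ and $\iota\geq0$, together with
\begin{equation}\label{eq:pure}
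(w_n+t)\,t^{\iota w_n}e^{\iota t},\qquad 1\leq\iota\leq J/w_n.
\end{equation}
If a series $g$ has order $k$, then $\eps^{-k}g(\eps t)$ tends to a nonzero multiple of $t^k$. Thus we can apply Lemma~\ref{lem:packed}(4) to the family $\cG$ formed by the series \eqref{eq:pure} and the series
$$
t^ke^{\iota t},\qquad k\in\Pi(\rho_\iota),\quad\iota\geq0.
$$
Let $\rho$ be the level function of $\cF(c)$. Take $j\notin\ord\cG$, a dual polynomial $P$ and $m\leq j$. We have to show that $\rho[m,j]\leq j-m$. Note that $j\notin\Pi(\rho_\iota)$ for every $\iota$.

At the node $0$, Lemmas~\ref{lem:packing}(1) and~\ref{lem:signs}(1) give
\begin{equation}\label{eq:node0}
j-m\geq S(m,0)+\rho_0[m,j].
\end{equation}
Consider now a node $\iota\geq1$. Put $m_\iota=\max\{m,\iota w_n\}$ and $m'=\max\{m,\iota w_n+1\}$, so that $m_\iota\leq m'\leq m_{\iota+1}$. The function $\rho_\iota$ takes even values and vanishes on $[0,\iota w_n]$. By Lemmas~\ref{lem:packing}(2) and~\ref{lem:signs}(3),
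$$
S(m',\iota^-)\geq S(m',\iota)+\rho_\iota[m,j].
$$
Let $b_\iota=1$ if $m\leq\iota w_n\leq j$, and $b_\iota=0$ otherwise. If $b_\iota=1$, then $m_\iota=\iota w_n$ and $m'=m_\iota+1$. In this case the series \eqref{eq:pure} gives
$$
w_nP^{(m_\iota)}(\iota)+P^{(m_\iota+1)}(\iota)=0,
$$
so $S(m_\iota,\iota^-)=S(m',\iota^-)+1$ by Lemma~\ref{lem:signs}(4). In both cases, the monotonicity of $S$ yields
\begin{equation}\label{eq:nodei}
S(m_\iota,\iota^-)\geq S(m_{\iota+1},(\iota+1)^-)+\rho_\iota[m,j]+b_\iota.
\end{equation}
Finally, $S(m,0)\geq S(m_1,1^-)$. Adding \eqref{eq:node0} and all the inequalities \eqref{eq:nodei}, we get $j-m\geq\rho[m,j]$.
\end{proof}

\subsection{The differential values}
\begin{proof}[End of the proof of Theorem~\ref{th:values}]
Put $\eta_i=tx_i'/x_i$ and $\eta=(\eta_1,\ldots,\eta_n)$. If $u_i\geq1$, the monomial form $x^u\,dx_i/x_i$ pulls back to $x^u\eta_i\,dt/t$. Consider the graded family of the series $x^u\eta_i$, with $u_i\geq1$ and level $w\cdot u\leq J$. Its level function $\rho$ equals $q_w$ on $[0,J]$, and its set of orders agrees with $\Lambda$ on $[0,J]$.

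For the general branch, both $\Lambda$ and $\Pi(q_w)$ contain $\Pi(p_w)\setminus\{0\}$; for the second set, note that $q_w(k)\geq p_w(k)$ if $k\geq1$. Take $J$ beyond the conductor of $\Pi(p_w)$. It is then enough to find one element of $\cA_w$ whose family is packed.

Fix $c$ such that $\cF(c)$ is packed and the quotients $c_i/w_i$ are distinct. Let $\psi$ be a general vector of polynomials of large degree with $\psi(0)=0$, and put
$$
x_i=t^{w_i}\exp(c_it+\eps\psi_i(t)),\qquad\text{so that}\quad\eta=w+tc+\eps t\psi'.
$$
For a mixed $u$, consider the space of vectors $a\in\CC^n$ supported in the support of $u$. On this space the map $a\mapsto(a\cdot w,a\cdot c)$ is onto $\CC^2$. Let $K_u$ be its kernel. As $\eps\to0$, suitable combinations $x^u(a\cdot\eta)$ tend to $g_u$ and to $tg_u$. For $a\in K_u$, the series $\eps^{-1}x^u(a\cdot\eta)$ tends to $tg_u(a\cdot\psi')$. We obtain the limit family
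$$
\cG=\cF(c)\cup\{tg_u(a\cdot\psi')\ :\ u\text{ mixed},\ a\text{ in a basis of }K_u\}.
$$
If we give the new members the level $w\cdot u$, then $\cG$ has level function $\rho$. By Lemma~\ref{lem:packed}(4), it suffices to prove that $\Pi(\rho)\subset\ord\cG$.

Suppose that $j\in\Pi(\rho)$ and $j\notin\ord\cG$. Choose a linear form $\lambda$ on $\CC[[t]]/(t^{j+1})$ that vanishes on $\cG$ and has $\lambda(t^j)\neq0$. Choose also $m\leq j$ with $\rho[m,j]\geq j-m+1$. The members with level in $[m,j]$ span a proper subspace of $(t^m)/(t^{j+1})$. Hence there is a nontrivial relation
$$
g+\sum_{w\cdot u\leq j}tg_u(a_u\cdot\psi')\equiv0\pmod{t^{j+1}},
$$
where the sum runs over mixed exponents, $a_u\in K_u$, and $g$ is a combination of members of $\cF(c)$ of level at most $j$.

We apply Lemma~\ref{lem:derivative} with $\psi$ as the parameter. It shows that, for each $i$, the form $\lambda$ vanishes on the ideal generated by $\sum_ua_{u,i}\,tg_u$. Since $\lambda(t^j)\neq0$, this series is zero modulo $t^{j+1}$. But the $tg_u$ are themselves members of the packed family $\cF(c)$, and $j\notin\ord\cF(c)$. By Lemma~\ref{lem:packed}(3), all the $a_u$ vanish, and then so do all the coefficients of $g$. This is a contradiction.
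\end{proof}

\section{Tangent Vector Fields and Moduli}\label{sec:moduli}

\subsection{The number of moduli}\label{sub:tangent}
Let $\gamma\in\cA_w$ be general, and let $\mathfrak m_C$ be the maximal ideal of $\OO_C$. Take $L>\max_iw_i$ such that $t^L\CC\{t\}\subset\mathfrak m_C^2$. The analytic type of $C$ depends only on the $L$-jet of $\gamma$. Let $G$ be the group of $L$-jets of changes of coordinates and of parameter. Working in the space of $L$-jets, we define
$$
M(w)=\dim(G\cdot\cA_w)-\dim(G\cdot\gamma).
$$
The tangent space to the orbit is given by $\mathfrak m_C^{\oplus n}+\CC\{t\}t\gamma'$, and the tangent space to $\cA_w$ is given by
$$
T=\bigoplus_{i=1}^nt^{w_i}\CC\{t\}\,\ee_i,
$$
where $\ee_1,\ldots,\ee_n$ is the canonical basis. By generic smoothness, their sum has the dimension of $G\cdot\cA_w$. Therefore
\begin{equation}\label{eq:moduli}
M(w)=\dim T/W,\qquad\text{where}\quad W=(T\cap\OO_C^{\oplus n})+\CC\{t\}t\gamma'.
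\end{equation}

For $K\geq0$, consider the linear map
$$
\Theta_K:\CC\{t\}/(t^K)\longrightarrow T/\big((T\cap\OO_C^{\oplus n})+t^KT\big),\qquad a\longmapsto a\,t\gamma'.
$$
By Theorem~\ref{th:values}, its target has dimension $g_w(K)$. Hence
\begin{equation}\label{eq:truncated}
\dim T/(W+t^KT)=g_w(K)-K+\dim\ker\Theta_K.
\end{equation}

\subsection{The order of a tangent vector field}
The kernel of $\Theta_K$ comes from the vector fields of $(\CC^n,\mathbf 0)$ that are tangent to $C$ modulo $t^KT$. These fields form a truncated version of the Saito module of $C$. The next proposition bounds their order along $C$ from below.

\begin{prop}\label{prop:order}
Let $\gamma$ be general, and let $k\geq0$ satisfy $t^kT\not\subset W+t^{k+1}T$. If $a$ is a nonzero element of $\ker\Theta_{k+1}$, then $k-w_1<\ord_ta<k$.
\end{prop}
\begin{proof}
Consider the linear map
$$
(a,b)\longmapsto a\,t\gamma'-b(\gamma)\ \in\ \CC\{t\}^n/t^{k+1}T,
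$$
where $a\in\CC\{t\}$ and $b\in\OO_{\CC^n,\mathbf 0}^{\oplus n}$. It involves only finite jets of $a$, $b$ and $\gamma$. By hypothesis, some linear form $\lambda$ vanishes on its image and does not vanish on $t^kT$.

Our series $a$ is part of a pair $(a,b)$ in the kernel. The pair $(x_1(t)a,x_1b)$ is also in the kernel. We apply Lemma~\ref{lem:derivative}, with $\gamma$ as the parameter, to both pairs. For every $\zeta\in T$, we get
\begin{align}
\lambda\big(a\,t\zeta'-Db(\gamma)\zeta\big)&=0,\label{eq:var1}\\
\lambda\big(x_1a\,t\zeta'-x_1Db(\gamma)\zeta-\zeta_1b(\gamma)\big)&=0,\label{eq:var2}
\end{align}
where $Db$ is the Jacobian matrix. Note that $\lambda(\zeta_1b(\gamma))=\lambda(\zeta_1a\,t\gamma')=0$. Replace $\zeta$ by $x_1\zeta$ in \eqref{eq:var1} and subtract \eqref{eq:var2}. The result is
$$
\lambda(a\,tx_1'\,\zeta)=0\qquad\text{for all }\zeta\in T.
$$
Since $\lambda$ does not vanish on $t^kT$, we conclude that $\ord_ta+w_1>k$.

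If $\ord_ta=k$, then $b_i(\gamma)$ has order $k+w_i$ for each $i$. The vectors $b_i(\gamma)\ee_i\in W$ would then span $t^kT/t^{k+1}T$, against the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
Equations \eqref{eq:moduli} and \eqref{eq:truncated} give $M(w)\geq d(w)\geq0$. If $W=T$, there is nothing more to prove. Otherwise, let $k$ be the largest integer with $t^kT\not\subset W$. Then
$$
M(w)=g_w(k+1)-(k+1)+\dim\ker\Theta_{k+1}.
$$
By Proposition~\ref{prop:order}, the nonzero elements of the kernel have at most $w_1-1$ different orders. So the kernel has dimension at most $w_1-1$.
\end{proof}

\subsection{Quasi-homogeneous vector fields}
From now on $w=Nv$, with $v$ primitive. For $k\geq0$, consider the sets of exponents
$$
U_0=\{u\in\NN^n:v\cdot u=k\},\qquad U_i=\{u\in\NN^n-\ee_i:v\cdot u=k\},\quad1\leq i\leq n.
$$
Their cardinalities are $r_0=p_v(k)$ and $r_i=p_v(k+v_i)$. For distinct $i,l\geq1$ we have $U_i\cap U_l=U_0$. Denote by $\langle U_i\rangle$ the span of the Laurent monomials with exponents in $U_i$.

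The polynomial vector fields of weight $k$ are the fields $\sum_iB_i\,x_i\partial/\partial x_i$ with $B=(B_1,\ldots,B_n)$ in
$$
\cV_k=\bigoplus_{i=1}^n\langle U_i\rangle\,\ee_i.
$$
This space has dimension $R_k=r_1+\cdots+r_n$. It contains the space $\langle U_0\rangle v$ of multiples of the Euler field.

Up to rescaling the coordinates, we can write the elements of $\cA_w$, in a redundant way, as
$$
x_i=t^{Nv_i}\exp(v_i\chi(t)+\varphi_i(t)),\qquad\chi(0)=\varphi_i(0)=0.
$$
Put $\sigma=N+t\chi'$ and $e^\varphi=(e^{\varphi_1},\ldots,e^{\varphi_n})$. Then
$$
\eta=\sigma v+t\varphi',\qquad B(\gamma)=t^{Nk}e^{k\chi}B(e^\varphi)\quad\text{for }B\in\cV_k.
$$
For $\ell\geq1$, put $A=\CC[t]/(t^\ell)$ and define
$$
\Phi_{k,\ell}:\cV_k\longrightarrow A^n/A\eta,\qquad B\longmapsto B(e^\varphi).
$$
The target has dimension $(n-1)\ell$.

Let us identify $T$ with $\CC\{t\}^n$ by dividing the $i$-th component by $x_i$. Then $W$ contains $\CC\{t\}\eta$ and all the vectors $B(\gamma)$. Filtering $T$ by the submodules $t^{Nk}T$, we obtain
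\begin{equation}\label{eq:upper}
M(Nv)\leq\sum_k\dim\coker\Phi_{k,N},
\end{equation}
where it is enough to sum over the finitely many $k\geq0$ with $Nk$ smaller than the conductor of $\Gamma$.

\begin{prop}\label{prop:rank}
There is an integer $k_0$, depending only on $v$, with the following property. For any $k\geq k_0$ and any $\ell,N\geq1$, the map $\Phi_{k,\ell}$ is injective or surjective when $\chi$ and $\varphi$ are general. If $v=(1,1,1)$, this holds for all $k\geq1$, and also for $k=0$ and $\ell\geq5$.
\end{prop}

The proof rests on the fact that $\sigma$ appears in $\eta$ but not in $B(e^\varphi)$. We introduce two Zariski open conditions on the jet of $\varphi$:
\begin{enumerate}
\item[(A)] The vectors $B(e^\varphi)$, for $B\in\cV_k$, span $A^n$ modulo $Av+tA\varphi'$.
\item[(B)] If $B\in\cV_k$ and $B(e^\varphi)\in Av+t^{\ell-1}A^n$, then $B\in\langle U_0\rangle v$.
\end{enumerate}
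Proposition~\ref{prop:rank} is a consequence of the next three lemmas.

\begin{lemma}\label{lem:AB}
If the general $\varphi$ satisfies {\rm(A)} and {\rm(B)}, then the general $\Phi_{k,\ell}$ is injective or surjective.
\end{lemma}

\begin{lemma}\label{lem:large}
The general $\varphi$ satisfies {\rm(A)} and {\rm(B)} provided that
\begin{equation}\label{eq:numerical}
\ell-1\geq r_i+r_l-r_0\quad(1\leq i<l\leq n),\qquad\sum_{i=3}^n(\ell-r_i)\leq r_0-1.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:small}
If $v=(1,1,1)$ and $(k,\ell)$ is $(0,5)$ or $(1,9)$, the general $\varphi$ satisfies {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Surjectivity passes to smaller values of $\ell$, and injectivity passes to larger ones. So it suffices to treat $\ell=\lfloor R_k/(n-1)\rfloor$ and $\ell=\lceil R_k/(n-1)\rceil$.

Since $v$ is primitive, $p_v(k)$ is asymptotic to $k^{n-1}/((n-1)!\,v_1\cdots v_n)$. As $k\to\infty$, we therefore have $r_0\to\infty$, $r_i/r_0\to1$ and $\ell/r_0\to n/(n-1)$. After division by $r_0$, the inequalities \eqref{eq:numerical} tend to the strict inequalities $n/(n-1)>1$ and $(n-2)/(n-1)<1$. Hence they hold for large $k$.

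For $v=(1,1,1)$ we have $r_1=r_2=r_3=r=\binom{k+3}2$ and $r-r_0=k+2$. Both inequalities in \eqref{eq:numerical} follow from $\lfloor r/2\rfloor\geq k+3$, which is true for $k\geq2$. Finally, $R_0=9$ and $R_1=18$. So Lemmas~\ref{lem:AB} and~\ref{lem:small} show that $\Phi_{0,5}$ is injective and that $\Phi_{1,9}$ is bijective.
\end{proof}

We now prove the three lemmas. We use freely that $r$ exponentials $e^{\mu t}$ with distinct exponents span a space with orders $0,1,\ldots,r-1$, by the Vandermonde determinant. By openness, the same holds for any $r$ distinct monomials evaluated at $e^\varphi$, when $\varphi$ is general.

\begin{proof}[Proof of Lemma~\ref{lem:AB}]
Fix a general $\varphi$. In particular, $v$ and $\varphi'$ are part of a basis of $A^n$. Let $\mathcal K\subset\cV_k$ be the space of the $B$ such that
$$
B(e^\varphi)=a_0v+a_1\varphi',\qquad a_0\in A,\quad a_1\in tA.
$$
The map $a_0v+a_1\varphi'\mapsto\sigma a_1-ta_0$ identifies $(Av+tA\varphi')/A\eta$ with $tA$. By (A), the kernel and the cokernel of $\Phi_{k,\ell}$ are those of
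$$
\mathcal K\longrightarrow tA,\qquad B\longmapsto\sigma a_1-ta_0.
$$
Note that $\mathcal K$, $a_0$ and $a_1$ do not depend on $\sigma$.

Write $\mathcal K=\langle U_0\rangle v\oplus\mathcal K_1$, and take $\sigma=N+\eps^{-1}tg$, where $g$ is a general unit of $A$. We multiply the map by $\eps$ on $\mathcal K_1$ and let $\eps\to0$. The limit is
$$
(hv,B)\longmapsto-t\,h(e^\varphi)+tg\,a_1(B),\qquad h\in\langle U_0\rangle,\quad B\in\mathcal K_1.
$$
It is enough to show that this limit is injective or surjective.

Suppose that a nonzero linear form $\lambda$ on $tA$ vanishes on its image. Let $j<\ell$ be the largest integer with $\lambda(t^j)\neq0$. The series $t\,h(e^\varphi)$ with $h\neq0$ have the orders $1,\ldots,r_0$, so $j>r_0$.

Take $(hv,B)$ in the kernel. By Lemma~\ref{lem:derivative}, with $g$ as the parameter, $\lambda$ vanishes on the ideal $ta_1A$. Hence $ta_1\equiv0$ modulo $t^{j+1}$, and the same is true of $t\,h(e^\varphi)$. As $j>r_0$, this forces $h=0$. Then $ta_1=0$ in $A$, and (B) gives $B\in\langle U_0\rangle v\cap\mathcal K_1=0$. So the limit map is injective.
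\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
By the first inequality, the series $e^{u\cdot\varphi}$ with $u\in U_i\cup U_l$ are independent modulo $t^{\ell-1}$. If $B$ is as in (B), we deduce that $v_lB_i=v_iB_l$ as Laurent polynomials, for all $i,l$. Since $U_i\cap U_l=U_0$, condition (B) follows.

Let us prove (A). Choose $c\in\CC^n$ such that the numbers $c\cdot u$, for $u\in\bigcup_iU_i$, are distinct and $v_1c_2\neq v_2c_1$. Take $\varphi=tc+\eps\psi$, with $\psi=(0,0,\psi_3,\ldots,\psi_n)$ general. Let $\Sigma$ be the sum of $Av$, $tA\varphi'$ and the image of $\cV_k$ in $A^n$.

For every $h\in\langle U_0\rangle$ we have $h(e^\varphi)c\in\Sigma$. If moreover $h(1,\ldots,1)=0$, then $h(e^\varphi)\varphi'\in\Sigma$, and hence $h(e^\varphi)\psi'\in\Sigma$. Let $H_i\subset A$ be the span of the $e^{(c\cdot u)t}$ with $u\in U_i$, and put $H=H_0\cap tA$. Since $r_0\geq1$, the limits of elements of $\Sigma$ as $\eps\to0$ span a space containing
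$$
Av+Ac+\sum_{i=3}^nH_i\ee_i+H\psi'.
$$
The module $A^n/(Av+Ac)$ is free with basis $\ee_3,\ldots,\ee_n$. So it suffices to prove that the map
$$
H\longrightarrow\bigoplus_{i=3}^nA/H_i,\qquad h\longmapsto(h\psi_3',\ldots,h\psi_n')
$$
is surjective.

Suppose that a nonzero linear form $\lambda$ vanishes on its image. By the second inequality in \eqref{eq:numerical}, the kernel then contains some $h\neq0$. By Lemma~\ref{lem:derivative}, the form $\lambda$ vanishes on the image of $hA$ in each summand. But $\ord_th<r_0\leq r_i$, and $H_i$ has the orders $0,\ldots,r_i-1$. Hence $hA+H_i=A$ and $\lambda=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Put $y=e^\varphi$ and multiply the $i$-th component of $A^3$ by $y_i$. Then $\cV_k$ becomes the space of vector fields $b$ on $\CC^3$ with homogeneous coefficients of degree $k+1$. The vectors $v$ and $\varphi'$ become $y$ and $y'$. We regard $y$ as an arc in $\mathbb P^2$.

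Let us prove (B). If $b$ is not a multiple of the Euler field, it defines a nonzero section of $T_{\mathbb P^2}(k)$. This section is the product of a form of degree $e\leq k+1$ and a section of $T_{\mathbb P^2}(k-e)$ with finitely many zeros. The zero scheme of the latter has length $c_2(T_{\mathbb P^2}(k-e))$, which is $1,3,7$ for $k-e=-1,0,1$. A nonzero form of degree $e=0,1,2$ has order at most $0,2,5$ along a general arc. So the order of our section along the arc is at most $3$ if $k=0$, and at most $7$ if $k=1$. In both cases it is smaller than $\ell-1$.

For (A) it is enough to give one arc. Let $f=0$ be a smooth plane curve of degree $k+2$, and let $y$ parametrize it at a general point. After rescaling the coordinates, we have $y(0)=(1,1,1)$. The differential of $f$ along $y$ is a surjection $A^3\to A$ with kernel $Ay+Ay'$.

The partial derivatives $f_1,f_2,f_3$ form a regular sequence of degree $k+1$. Hence the forms $\sum_ib_if_i$ span a space of dimension $R_k-3$. Modulo $f$, this dimension becomes $R_k-3-r_0$, which is $5$ for $k=0$ and $12$ for $k=1$. At a general point of the curve, these linear systems have consecutive orders starting from zero. So $\cV_k$ maps onto $A^3/(Ay+Ay')$.

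Finally, the field $(f_2,-f_1,0)$ is tangent to the cone $f=0$, and it is not proportional to $y(0)$ at that point. Its restriction is thus $a_0y+a_1y'$ with $a_1(0)\neq0$. It spans $(Ay+Ay')/(Ay+tAy')$, and (A) follows.
\end{proof}

\subsection{The exact formula}
\begin{proof}[Proof of Theorem~\ref{th:exact}]
We first check the two sufficient conditions. The generating series of $p_v(k)-p_v(k-1)$ is $(1-z)/\prod_i(1-z^{v_i})$. If $v_1=1$, its coefficients are nonnegative. If every $n-1$ of the $v_i$ have greatest common divisor one, it has a pole of order $n-1$ at $z=1$ and only poles of smaller order elsewhere. So its coefficients are eventually positive.

Assume now that $p_v$ is eventually nondecreasing. Then $v$ is primitive. We enlarge $k_0$ so that $R_k$ is nondecreasing for $k\geq k_0$. Take $N$ such that
$$
(n-1)N\geq R_k\quad\text{for }k<k_0+v_1,\qquad N>p_v(k)\quad\text{for }k<\max_iv_i.
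$$
If $k<k_0$, multiplication by a power of $x_1$ embeds $\cV_k$ in some $\cV_{k'}$ with $k_0\leq k'<k_0+v_1$. It sends $\ker\Phi_{k,N}$ into $\ker\Phi_{k',N}$, which is zero by Proposition~\ref{prop:rank}. Hence all the maps in \eqref{eq:upper} have maximal rank.

The integers $k\geq0$ with $R_k\leq(n-1)N$ form an interval $[0,k_1-1]$. Therefore
$$
M(Nv)\leq\sum_{k<k_1}\big((n-1)N-R_k\big),
$$
and this is the sum in the statement.

On the other hand, the second condition on $N$ implies that no token of $p_{Nv}$ reaches the place $Nv_i-1$. So $\Gamma$ has at most $\sum_{k<k_1}p_v(k+v_i)$ elements in $[Nv_i,Nv_i+Nk_1-1]$. This gives
$$
d(Nv)\geq g_{Nv}(Nk_1)-Nk_1\geq\sum_{k<k_1}\big((n-1)N-R_k\big).
$$
Since $d(Nv)\leq M(Nv)$, the three numbers are equal.

For $v=(1,1,1)$, Proposition~\ref{prop:rank} gives the maximal rank of every $\Phi_{k,N}$ as soon as $N\geq5$, and the same argument applies. For $N\leq4$ the sum is zero, and we must show that $W=T$. If $N\leq3$, then $\Gamma\supset[N,\infty)$ and we are done. If $N=4$, the only gap of $\Gamma$ above $4$ is $7$. After a linear change, the coordinates have orders $4,5,6$. The vectors $t^4\gamma'$, $t^3\gamma'$, $t^2\gamma'$ then give a triangular basis of the three dimensional space $T/(T\cap\OO_C^{\oplus3})$.
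\end{proof}

\section{Non-Smoothable Branches and Examples}\label{sec:examples}

Every reduced curve in $(\CC^3,\mathbf 0)$ is smoothable (see the survey \cite{Gre}). D.~Mumford \cite{Mum} found the first non-smoothable curves by producing families with too many parameters; later examples are reviewed in \cite{Ste}. Since Theorem~\ref{th:values} gives the exact value of $\delta$, we can apply his argument to general branches.

\begin{prop}\label{prop:smoothable}
Let $\Gamma=\Pi(p_w)$, and put $D=\sum_i\#\{j\notin\Gamma:j\geq w_i\}$. If $\delta\geq2$ and $D\geq3\delta-1$, the general branch of $\cA_w$ is not smoothable.
\end{prop}
\begin{proof}
The rings $\OO_C$ of the general branches form an irreducible family of subspaces of codimension $\delta$ in $\CC[t]/(t^L)$. The parametrizations with a given ring lie in $T\cap\OO_C^{\oplus n}$, which has codimension $D$ in $T$. Hence the family has dimension at least $D$.

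Each ring defines a projective curve of arithmetic genus $\delta$, with normalization $\mathbb P^1$ and with a single singular point at $t=0$. Any isomorphism between two of these curves comes from the two dimensional group of automorphisms of $\mathbb P^1$ fixing that point. Embed the curves by all the complete linear systems of a fixed large degree. We obtain an irreducible subset of a Hilbert scheme, of dimension at least
$$
(D-2)+\delta+\dim\mathrm{PGL}.
$$
The component of the smooth curves has dimension $(3\delta-3)+\delta+\dim\mathrm{PGL}$. As $D-2\geq3\delta-3$, our subset cannot lie in the boundary of that component. So its general member is not a limit of smooth curves. For reduced projective curves there are no local-to-global obstructions to deformations. Hence the singular point is not smoothable.
\end{proof}

\begin{corollary}
The general branch of multiplicity $N\geq61$ in $(\CC^4,\mathbf 0)$ is not smoothable.
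\end{corollary}
\begin{proof}
For $w=(N,N,N,N)$, Theorem~\ref{th:values} with $m=6N$ gives
$$
\delta\geq6N-(1+4+10+20+35+56)=6N-126.
$$
Moreover $D=4(\delta-N+1)$. The inequality $D\geq3\delta-1$ is thus equivalent to $\delta\geq4N-5$, which holds for $N\geq61$.
\end{proof}

\begin{example}
Consider the general branch of multiplicity $10$ in $(\CC^3,\mathbf 0)$. The function $p_w$ takes the values $1,3,6,10$ at $0,10,20,30$, and $q_w$ takes the values $3,9,18$ at $10,20,30$. Hence
$$
\Gamma=\{0\}\cup[10,12]\cup[20,25]\cup[30,\infty),\qquad\Lambda=[10,12]\cup[20,28]\cup[30,\infty).
$$
We have $\delta=20$, and the number of moduli is $(20-9)+(20-18)=13$.
\end{example}

\begin{example}
Take $w=(7,36,36)$. These are the space branches that project onto the plane cusps with the Puiseux pair $(7,36)$ used in the examples of \cite{CCS}. We have $p_w(7a+36b)=b+1$ when $a,b\geq0$ and $7a+36b<252$. The table lists the residues $i$, with $0\leq i\leq6$, such that $7m+i$ is a value.
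$$
\begin{array}{c|c|c}
m&\Gamma&\Lambda\\ \hline
0&0&\text{none}\\
1,\ldots,4&0&0\\
5&0,1,2&0,1,2\\
6,\ldots,9&0,1,2&0,\ldots,4\\
10,\ldots,14&0,\ldots,5&\text{all}\\
\geq15&\text{all}&\text{all}
\end{array}
$$
Thus $\delta=55$. The maximum that defines $d(w)$ is attained at $K=34$, where $g_w(34)=67$. Theorem~\ref{th:bounds} gives $33\leq M(w)\leq39$.
\end{example}

\begin{remark}
By the proof of Theorem~\ref{th:bounds}, the equality $M(w)=d(w)$ would hold for every $w$ if the kernel in Proposition~\ref{prop:order} were always zero. We leave this as an open question.
\end{remark}

\end{document}
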